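\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Gaussian fluctuations for the stochastic heat equation with Lipschitz or distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a Quantitative Central Limit Theorem in total variation, with rate $R^{-d/2}$, for the spatial average of the stochastic heat equation with drift, without any differentiability of the coefficients. Two situations are treated. In the first, the drift and the diffusion coefficient are Lipschitz, and the noise is space-time white noise in dimension 1, or has short-range spatial correlations in any dimension. In the second, the noise is additive space-time white noise, and the drift is a bounded measurable function or a distribution of regularity $\alpha>-1$. The main tool is a general substitute for the second-order Poincar\'e inequality, whose hypothesis involves only first Malliavin derivatives. We also show that the rate is optimal, and we prove the functional limit theorem.
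\end{abstract}

\section{Introduction}

Let $\{u(t,x);t\ge0,x\in\bR^d\}$ be the solution of a stochastic partial differential equation with constant initial condition and spatially homogeneous noise, and let $B_R=\{|x|\le R\}$. This article concerns the fluctuations, for large $R$, of the {\em spatial average}
\[
F_R(t)=\int_{B_R}\big(u(t,x)-\bE[u(t,x)]\big)dx,
\]
whose variance is denoted by $\s_R^2(t)$.

Huang, Nualart and Viitasaari \cite{HNV20} considered the stochastic heat equation in dimension 1, with space-time white noise, a Lipschitz diffusion coefficient and no drift. They proved the {\em Quantitative Central Limit Theorem} (QCLT)
\begin{equation}\label{QCLT1}
d_{TV}\left(\frac{F_R(t)}{\s_R(t)},Z\right)\le C_tR^{-1/2},
\end{equation}
where $d_{TV}$ is the total variation distance and $Z\sim N(0,1)$. Versions for spatially colored noise were given in \cite{HNVZ20,CKNP23}. These proofs start from the {\em Stein-Malliavin bound} (see \cite{NP12}): if $F\in\bD^{1,2}$ is the Skorohod integral of $v$, then
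\begin{equation}\label{SM}
d_{TV}\left(\frac{F}{\sqrt{\Var F}},Z\right)\le\frac{2}{\Var F}\sqrt{\Var\langle DF,v\rangle_{\cH}}.
\end{equation}
In the absence of a drift, the equation displays $F_R(t)$ as an It\^o integral, and this provides a convenient $v$.

A drift destroys this representation. Balan and Salins \cite{BS25} obtained \eqref{QCLT1} and the functional CLT for the equation with drift $b$ and diffusion coefficient $\s$, in dimension 1 with space-time white noise, assuming that
\begin{equation}\label{C2}
b,\s\in C^2(\bR)\quad\mbox{and}\quad b',b'',\s',\s''\ \mbox{are bounded}.
\end{equation}
They take $v=-DL^{-1}F$ and apply Vidotto's form \cite{vidotto20} of the second-order Poincar\'e inequality of \cite{chatterjee09,NPR09}. This requires estimates for $D^2u$, which is the reason for \eqref{C2}. Higher dimensions were left open in \cite{BS25}. The other results closest to ours are the following.

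\begin{description}
\item[(a)] Balan and Stephenson \cite{BSt26} proved the QCLT for the wave equation with drift in dimensions 1 and 2, with integrable or Riesz covariance. They also assume \eqref{C2}.
\item[(b)] Li and Milesis \cite{LM26} obtained the rate $R^{-1/2}$ for measurable functions of the solution in dimension 1, by localization. Their bounds are in the weaker Kolmogorov distance. They allow a Lipschitz drift for the wave equation, but their heat equation has no drift.
\item[(c)] Total variation estimates requiring only one derivative are known in the Breuer-Major theorem \cite{NPY19,NNP21,ADP23}. There, each summand is a function of a single Gaussian variable.
\end{description}

Our purpose is to prove the QCLT in total variation without differentiability of $b$ and $\s$, and, for additive noise, without even continuity of $b$. We study the equation
\begin{equation}\label{SHE}
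\begin{cases}
\dfrac{\partial u}{\partial t}(t,x)=\dfrac12\Delta u(t,x)+b\big(u(t,x)\big)+\s\big(u(t,x)\big)\dot W(t,x),\quad t>0,\ x\in\bR^d,\\[2mm]
u(0,x)=1.
\end{cases}
\end{equation}
The noise $W$ is an isonormal Gaussian process over the Hilbert space $\cH$ with inner product
\[
\langle\varphi,\psi\rangle_{\cH}=\int_0^\infty\int_{\bR^d}\int_{\bR^d}\varphi(r,y)\psi(r,y+z)\,dy\,\gamma(dz)\,dr,
\]
where $\gamma\ne0$ is a finite, symmetric, non-negative and non-negative definite measure. Space-time white noise is the case $d=1$, $\gamma=\delta_0$. We write $(\cF_t)_{t\ge0}$ for the augmented filtration of $W$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
\[
G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}.
\]
We work under one of two assumptions.

\begin{assumption}\label{A}
{\rm The functions $b$ and $\s$ are globally Lipschitz, and for some $q>d$,
\[
\int_{\bR^d}\frac{\widehat\gamma(\xi)}{1+|\xi|^2}d\xi<\infty\qquad\mbox{and}\qquad\int_{\bR^d}|z|^q\gamma(dz)<\infty.
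\]}
\end{assumption}

This covers space-time white noise. In any dimension, it also covers the bounded covariance functions which are $O(|z|^{-2d-\e})$. By \cite{dalang99}, there is then a unique {\em mild solution}, that is, a predictable field with moments bounded on each $[0,T]\times\bR^d$ such that
\begin{align*}
u(t,x)=1&+\int_0^t\int_{\bR^d}G_{t-s}(x-y)b\big(u(s,y)\big)dyds\\
&+\int_0^t\int_{\bR^d}G_{t-s}(x-y)\s\big(u(s,y)\big)W(ds,dy).
\end{align*}
This solution is $L^2(\Omega)$-continuous.

Let $g_\e$ be the $N(0,\e)$ density on $\bR$. For $\alpha<0$, the Besov space $\mathcal B^\alpha_{\infty,\infty}(\bR)$ consists of the distributions $b$ for which
\[
[b]_\alpha:=\sup_{0<\e\le1}\e^{-\alpha/2}\|g_\e*b\|_\infty<\infty.
\]

\begin{assumption}\label{B}
{\rm The noise is space-time white noise, $\s\equiv1$, and $b\in\mathcal B^\alpha_{\infty,\infty}(\bR)$ for some $\alpha\in(-1,0)$.}
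\end{assumption}

Examples are all bounded measurable functions, $b(u)=|u|^{-a}$ with $0<a<1$, and the derivative of any bounded H\"older continuous function. In this case, $u$ is the strong solution constructed by Athreya, Butkovsky, L\^e and Mytnik \cite[Theorem 2.6]{ABLM24}. We need only the following property \cite[Theorem 2.10]{ABLM24}:
\begin{equation}\label{stab}
\mbox{the mild solutions with drifts $g_{1/n}*b$ converge to $u$ in probability,}
\end{equation}
locally uniformly in $(t,x)$.

Our first result describes the limiting covariance.

\begin{theorem}\label{cov-th}
Suppose that Assumption \ref{A} or Assumption \ref{B} holds, and let $t,s>0$.\\
(i) As $R\to\infty$,
\[
R^{-d}\,\bE[F_R(t)F_R(s)]\to\Sigma_{t,s}:=|B_1|\int_{\bR^d}\Cov\big(u(t,x),u(s,0)\big)dx,
\]
and the integral converges absolutely.\\
(ii) If $\bE[\s(u(t,0))]\ne0$, then $\Sigma_{t,t}>0$. This applies whenever $\s$ has no zeros, and in particular under Assumption \ref{B}.\\
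(iii) Suppose that the noise is space-time white noise and that $b,\s$ are Lipschitz. Let $m'=b(m)$, $m(0)=1$. If $\s\circ m$ vanishes on $[0,t]$, then $F_R(t)=0$ for all $R$. Otherwise, $\Sigma_{t,t}>0$.
\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{main-th}
Suppose that Assumption \ref{A} or Assumption \ref{B} holds.\\
(i) (QCLT) If $\Sigma_{t,t}>0$, there is a constant $C_t$ such that for all $R>0$,
\[
d_{TV}\left(\frac{F_R(t)}{\s_R(t)},Z\right)\le C_tR^{-d/2}.
\]
(ii) (FCLT) The process $F_R(\cdot)$ has a modification which is locally H\"older continuous of every order less than $1/2$. As $R\to\infty$, $R^{-d/2}F_R(\cdot)$ converges in law in $C([0,\infty))$ to the centered Gaussian process with covariance $\Sigma_{t,s}$.
\end{theorem}

By Theorem \ref{cov-th}.(iii), in the setting of \cite{BS25} the condition $\Sigma_{t,t}>0$ excludes only the case when $F_R(t)/\s_R(t)$ is undefined. Hence Theorem \ref{main-th} contains the main theorem of \cite{BS25}. The rate cannot be improved, even in the Kolmogorov distance $d_K\le d_{TV}$.

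\begin{theorem}\label{low-th}
(i) In the setting of Theorem \ref{main-th}.(i), suppose that
\begin{equation}\label{skew}
\liminf_{R\to\infty}R^{-d}\big|\bE[F_R^3(t)]\big|>0.
\end{equation}
Then there is $c_t>0$ such that $d_K(F_R(t)/\s_R(t),Z)\ge c_tR^{-d/2}$ for all large $R$.\\
(ii) Suppose that the noise is space-time white noise and $\s\equiv1$. Let $b$ be smooth and convex, with bounded derivatives of all orders $k\ge1$, and $b''(1)>0$ (for instance, $b(u)=\sqrt{1+u^2}$). Then \eqref{skew} holds for every $t>0$.
\end{theorem}

These results rest on the following general inequality, which is valid for any isonormal process. A random variable measurable with respect to $W$ is a function of $W$, so it can be evaluated at any copy of $W$.

\begin{theorem}\label{gen-th}
Let $W$ be an isonormal process over a separable Hilbert space $\cH$, and let $(E,\mu)$ be a finite measure space. Let $x\mapsto X_x$ be a measurable map from $E$ to $\bD^{1,4}$ with $\bE[X_x]=0$. Suppose that $\kappa:E^2\to[0,M^2]$ is symmetric and measurable, and that
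\begin{equation}\label{hyp}
\big\|\langle DX_x(W_1),DX_y(W_2)\rangle_{\cH}\big\|_2\le\kappa(x,y)\quad\mbox{for all }x,y\in E,
\end{equation}
whenever $W_1,W_2$ are copies of $W$, possibly dependent, on one probability space. Set
\[
F=\int_EX_x\,\mu(dx),\qquad\Theta=\sup_{x\in E}\int_E\sqrt{\kappa(x,y)}\,\mu(dy).
\]
Then
\begin{equation}\label{gen-var}
\Var\langle DF,-DL^{-1}F\rangle_{\cH}\le13\,M\,\mu(E)\,\Theta^3.
\end{equation}
Consequently, if $\Var F>0$, then $d_{TV}(F/\sqrt{\Var F},Z)\le8\sqrt{M\mu(E)\Theta^3}/\Var F$.
\end{theorem}

The variance in \eqref{gen-var} is an integral of covariances between products of first derivatives. Bounding these by the Poincar\'e inequality would bring in $D^2X_x$. We instead compare each covariance with the one obtained by exchanging two directions of differentiation. In the difference, $D^2X_x$ cancels by symmetry. The remaining second derivatives act on $L^{-1}X_x$, and Mehler's formula controls them by $DX_x$. This cancellation is the classical mechanism behind the div-curl lemma \cite{murat78} and the isometry of the Skorohod integral; its use here appears to be new. For the particular sums in {\bf (c)}, the bounds of \cite{NPY19,NNP21}, based on Gebelein's inequality, have a better dependence on the correlations.

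Thanks to Theorem \ref{gen-th}, the QCLT only needs the estimate $\|D_{r,z}u(t,x)\|_p\le CG_{t-r}(x-z)$, uniformly along a smooth approximation. For distributional drifts, we derive it from the Feynman-Kac formula and a bound of the type introduced by Davie \cite{davie07}. This bound is proved with the stochastic sewing ideas of \cite{le20,ABLM24}. We do not treat Riesz covariances, the critical drift $b=\delta_0$, or distributional drifts with multiplicative noise.

\medskip

Section \ref{sec-prelim} collects background material, and Section \ref{sec-Mal} contains the estimate for the Malliavin derivative. Theorem \ref{cov-th} is proved in Section \ref{sec-cov}. Section \ref{sec-QCLT} contains the proofs of Theorems \ref{gen-th}, \ref{main-th}.(i) and \ref{low-th}, and Section \ref{sec-FCLT} that of Theorem \ref{main-th}.(ii). A martingale lemma is deferred to the appendix.

\section{Preliminaries}\label{sec-prelim}

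Throughout, $T>0$ is a fixed time horizon. Constants $C$ may depend on $T$, $p$ and the data of the equation, but never on $R$ or on the approximation index $n$. We drop the subscript $\cH$ from inner products.

\subsection{Malliavin Calculus}

We use the standard notation and results of \cite{nualart06,NP12}. In particular, $D$ is the Malliavin derivative and $L^{-1}$ is the pseudo-inverse of the Ornstein-Uhlenbeck generator.

\medskip

$\bullet$ {\bf Duality.} If $X,Y\in\bD^{1,2}$, $\bE[X]=0$ and $v=-DL^{-1}X$, then
\begin{equation}\label{dual}
\bE[XY]=\bE\langle DY,v\rangle.
\end{equation}
Polynomial functionals of $W$ are dense in $\bD^{1,4}$. By Meyer's inequalities, $X\mapsto v$ is continuous from $\bD^{1,4}$ to $\bD^{1,4}(\cH)$. We regard $Dv=-D^2L^{-1}X$ and $D^2X$ as symmetric bilinear forms on $\cH$.

\medskip

$\bullet$ {\bf Mehler's formula.} Let $W'$ be an independent copy of $W$, and let $\bE'$ be the expectation in $W'$. Put $W^s=e^{-s}W+\sqrt{1-e^{-2s}}\,W'$. Then
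\begin{equation}\label{mehler}
v=\int_0^\infty e^{-s}\,\bE'[DX(W^s)]ds.
\end{equation}
Together with \eqref{dual}, this gives, for all $X,Y\in\bD^{1,2}$,
\begin{equation}\label{covform}
\Cov(X,Y)=\int_0^\infty e^{-s}\,\bE\langle DY(W),DX(W^s)\rangle ds.
\end{equation}

$\bullet$ {\bf Moment inequalities.} For $p\ge2$ and $X\in\bD^{1,p}$, the Poincar\'e inequality reads
\begin{equation}\label{poin}
\|X-\bE X\|_p\le C\big\|\|DX\|_{\cH}\big\|_p.
\end{equation}
For a predictable field $Y$, the Burkholder-Davis-Gundy and Minkowski inequalities give
\begin{equation}\label{BDG}
\Big\|\int Y\,dW\Big\|_p\le z_p\,\|y_p\|_{\cH},\qquad\mbox{where }y_p(s,x)=\|Y(s,x)\|_p.
\end{equation}

$\bullet$ {\bf Stein's method.} For continuous $h:\bR\to[0,1]$, the equation $f'(x)-xf(x)=h(x)-\bE h(Z)$ has a $C^1$ solution with $\|f'\|_\infty\le2$. Such $h$ suffice to compute $d_{TV}$. Hence
\begin{equation}\label{stein}
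d_{TV}(X,Z)\le\sup\big\{|\bE[Xf(X)-f'(X)]|;\ f\in C^1,\ \|f'\|_\infty\le2\big\}.
\end{equation}

\subsection{Properties of the heat kernel}

We will use the notation
\[
\varphi_R(a,\cdot)=G_a*1_{B_R},\qquad\vartheta(a)=(G_{2a}*\gamma)(0),\qquad\kappa(x)=\int_0^T(G_{2a}*\gamma)(x)da.
\]

$\bullet$ {\bf Integrability.} By Fourier inversion,
\[
(G_{2a}*\gamma)(x)\le\vartheta(a)=(2\pi)^{-d}\int_{\bR^d}e^{-a|\xi|^2}\widehat\gamma(\xi)d\xi.
\]
So $\vartheta$ is non-increasing, it is integrable on $[0,T]$, and $\kappa$ is bounded. The moment condition on $\gamma$ gives $\int\kappa(x)(1+|x|)^qdx<\infty$. Since $q>d$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{kappa}
\kappa\in L^1(\bR^d)\cap L^\infty(\bR^d)\qquad\mbox{and}\qquad\sqrt\kappa\in L^1(\bR^d).
\end{equation}

$\bullet$ {\bf Products.} With the convention $G_a=0$ for $a<0$, we have for $t,s\le T$,
\begin{equation}\label{GG}
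\langle G_{t-\cdot}(x-\cdot),G_{s-\cdot}(y-\cdot)\rangle=\int_0^{t\wedge s}(G_{t+s-2r}*\gamma)(x-y)dr\le\kappa(x-y).
\end{equation}
For $r<s<t$, there is a point $y_0$, not depending on $y$, such that
\begin{equation}\label{bridge}
G_{t-s}(x-y)G_{s-r}(y-z)=G_{t-r}(x-z)G_{\tau_s}(y-y_0),\qquad\tau_s=\frac{(t-s)(s-r)}{t-r}.
\end{equation}
Both $t-s$ and $2\tau_s$ are at least $\min(t-s,s-r)$. Therefore
\begin{equation}\label{eps}
\int_r^te^{-2\lambda(t-s)}\vartheta(\tau_s)ds\le\e_\lambda:=2\int_0^Te^{-2\lambda a}\vartheta(a/2)da,
\end{equation}
and $\e_\lambda\to0$ as $\lambda\to\infty$.

\section{Moment bounds for the Malliavin derivative}\label{sec-Mal}

We never differentiate $u$ itself. All that we need is contained in the next result.

\begin{proposition}\label{key-prop}
Under Assumption \ref{A} or Assumption \ref{B}, there are random fields $(u_n)$ with the following properties, for every $p\ge2$, $t\le T$ and $x\in\bR^d$.\\
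(a) $u_n(t,x)$ is $u_n(t,0)$ evaluated at the noise shifted by $x$.\\
(b) $\|u_n(t,x)\|_p\le C$, and $u_n(t,x)\to u(t,x)$ in $L^p(\Omega)$.\\
(c) $u_n(t,x)\in\bD^{1,p}$, and
\begin{equation}\label{key}
\|D_{r,z}u_n(t,x)\|_p\le CG_{t-r}(x-z).
\end{equation}
\end{proposition}

Property (a) will be clear from the constructions. It implies that $u$ is stationary in space, jointly in time. It also implies that $x\mapsto u_n(t,x)$ is continuous in $\bD^{1,p}$, since the shifts are isometries which act continuously on polynomials.

\subsection{Lipschitz coefficients}

Here \eqref{key} is a routine extension of the estimates in \cite{CKNP21} (no drift) and \cite{BS25} (white noise).

\begin{proof}[Proof of Proposition \ref{key-prop} under Assumption \ref{A}]
Let $\Lambda$ be a Lipschitz constant for $b$ and $\s$. Put $b_n=g_{1/n}*b$ and $\s_n=g_{1/n}*\s$. These functions are smooth, have derivatives bounded by $\Lambda$, and are uniformly within $\Lambda n^{-1/2}$ of $b$ and $\s$. Set $u_1=1$ and
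\begin{align*}
u_{n+1}(t,x)=1&+\int_0^t\int_{\bR^d}G_{t-s}(x-y)b_n\big(u_n(s,y)\big)dyds\\
&+\int_0^t\int_{\bR^d}G_{t-s}(x-y)\s_n\big(u_n(s,y)\big)W(ds,dy).
\end{align*}
Choose $\lambda$ so that $\Lambda/\lambda+z_p\Lambda\sqrt{\e_\lambda}\le1/2$. By \eqref{BDG}, the numbers
\[
e_n=\sup_{t\le T,\,x}e^{-\lambda t}\|u_n(t,x)-u(t,x)\|_p
\]
satisfy $e_{n+1}\le e_n/2+Cn^{-1/2}$. This proves (b), with uniform convergence on $[0,T]\times\bR^d$.

As usual for Picard iterations, $u_n(t,x)\in\bD^{1,p}$ by induction, and its derivative is the function which vanishes for $r>t$ and is given for $r<t$ by
\begin{align}
D_{r,z}u_{n+1}(t,x)&=G_{t-r}(x-z)\s_n\big(u_n(r,z)\big)\nonumber\\
&\quad+\int_r^t\int_{\bR^d}G_{t-s}(x-y)b_n'\big(u_n(s,y)\big)D_{r,z}u_n(s,y)dyds\label{rec}\\
&\quad+\int_r^t\int_{\bR^d}G_{t-s}(x-y)\s_n'\big(u_n(s,y)\big)D_{r,z}u_n(s,y)W(ds,dy).\nonumber
\end{align}
Let $N_n$ be the smallest constant such that
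\[
\|D_{r,z}u_n(t,x)\|_p\le N_ne^{\lambda(t-r)}G_{t-r}(x-z)\quad\mbox{for all $r<t\le T$ and all $x,z$}.
\]
Then $N_1=0$. Divide the $L^p(\Omega)$-norms of the three terms in \eqref{rec} by $e^{\lambda(t-r)}G_{t-r}(x-z)$. The first ratio is at most $C$, by (b). The second is at most $\Lambda N_n/\lambda$, by the semigroup property. The third is at most $z_p\Lambda N_n\sqrt{\e_\lambda}$, by \eqref{BDG}, \eqref{bridge} and \eqref{eps}. Thus $N_{n+1}\le C+N_n/2$, which proves (c).
\end{proof}

\subsection{Distributional drift}

In this subsection the noise is space-time white noise and $\s\equiv1$. Suppose first that $b$ is smooth, with bounded derivatives of all orders $k\ge1$. Then $u$ is continuous and $u(t,x)\in\bD^{k,p}$ for all $k,p$ (see \cite[Chapter 7]{sanz05}). Moreover,
\[
D_{r,z}u(t,x)=G_{t-r}(x-z)+\int_r^t\int_{\bR}G_{t-s}(x-y)b'\big(u(s,y)\big)D_{r,z}u(s,y)dyds.
\]
For a deterministic continuous path $w$, let
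\[
I_{r,t}(w)=\int_r^tb'\big(u(\theta,w_\theta)\big)d\theta.
\]
Iterating the linear equation above gives the Feynman-Kac formula
\begin{equation}\label{FK}
D_{r,z}u(t,x)=G_{t-r}(x-z)\,{\bf E}_{r,z}\big[e^{I_{r,t}(w)}\,\big|\,w_t=x\big].
\end{equation}
Here ${\bf E}_{r,z}$ integrates only over a Brownian motion $w$, independent of $W$, which starts from $z$ at time $r$.

\begin{lemma}\label{davie}
Let $\alpha\in(-1,0)$. Suppose in addition that $b$ is bounded and $[b]_\alpha\le K$. There is a constant $C$, depending only on $(\alpha,K,T)$, such that for all $p\ge2$, $0\le r<t\le T$, $x\in\bR$ and all continuous paths $w$,
\[
\|u(t,x)\|_p\le C\sqrt p\qquad\mbox{and}\qquad\|I_{r,t}(w)\|_p\le C\sqrt p\,(t-r)^{(3+\alpha)/4}.
\]
\end{lemma}

\begin{proof}
Write $\bE_a=\bE[\,\cdot\,|\cF_a]$. For $a<r$, decompose $u(r,y)=u^a(r,y)+\psi^a(r,y)$, where
\begin{align*}
u^a(r,y)&=\big(G_{r-a}*u(a,\cdot)\big)(y)+V^a(r,y),\\
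V^a(r,y)&=\int_a^r\int_{\bR}G_{r-\theta}(y-z)W(d\theta,dz),\\
\psi^a(r,y)&=\int_a^r\big(G_{r-\theta}*b(u(\theta,\cdot))\big)(y)d\theta.
\end{align*}
The variable $V^a(r,y)$ is Gaussian and independent of $\cF_a$, with variance $\varrho(r-a)$, where $\varrho(\ell)=\sqrt{\ell/\pi}$. Since $g_\e*b^{(k)}=g_{\e/2}^{(k)}*(g_{\e/2}*b)$, we have
\begin{equation}\label{smooth}
\|g_{\varrho(\ell)}*b^{(k)}\|_\infty\le CK\ell^{(\alpha-k)/4}\quad\mbox{for }0<\ell\le1,\ k=0,1,2.
\end{equation}
Let $h\in(0,1]$, to be chosen below. Let $N$ be the smallest constant such that
\[
\bE_a|\psi^a(r,y)|\le N(r-a)^{1+\alpha/4}\quad\mbox{a.s.}
\]
for all $y$ and all $0\le a<r\le a+h$. It is finite, since $N\le\|b\|_\infty$. In Steps 1 and 2, constants depend only on $\alpha$.

\medskip

{\em Step 1.} We show that for $k=0,1$ and $0<r-a\le h$,
\begin{equation}\label{cond}
\big|\bE_a\,b^{(k)}\big(u(r,y)\big)\big|\le CK(1+Nh^{1/2})(r-a)^{(\alpha-k)/4}.
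\end{equation}
Let $\ell_j=2^{-j}(r-a)$, $a_j=r-\ell_j$ and $U_j=u^{a_j}(r,y)$. Then $|U_j-u(r,y)|\le\|b\|_\infty\ell_j\to0$. By \eqref{smooth},
\[
|\bE_a\,b^{(k)}(U_0)|\le CK(r-a)^{(\alpha-k)/4}.
\]
Each of $U_j$ and $U_{j+1}$ is the sum of $V^{a_{j+1}}(r,y)$ and an $\cF_{a_{j+1}}$-measurable variable, and
\[
U_{j+1}-U_j=\big(G_{\ell_{j+1}}*\psi^{a_j}(a_{j+1},\cdot)\big)(y).
\]
We condition first on $\cF_{a_{j+1}}$ and then on $\cF_{a_j}$. As $a_{j+1}-a_j=\ell_{j+1}$, we obtain
\begin{align*}
\big|\bE_a[b^{(k)}(U_{j+1})-b^{(k)}(U_j)]\big|&\le\|g_{\varrho(\ell_{j+1})}*b^{(k+1)}\|_\infty\,\bE_a|U_{j+1}-U_j|\\
&\le CKN\,\ell_{j+1}^{(2\alpha+3-k)/4}.
\end{align*}
The exponent is positive because $\alpha>-1$. The sum over $j$ is therefore at most $CKN(r-a)^{(\alpha-k)/4}h^{(3+\alpha)/4}$. Since $(3+\alpha)/4>1/2$, \eqref{cond} follows.

\medskip

{\em Step 2.} Apply Lemma \ref{sew} to $\xi_\theta=(G_{r-\theta}*b(u(\theta,\cdot)))(y)$, with $\eta=1+\alpha/4$. Its hypothesis follows from \eqref{cond} with $k=0$. For $r-a\le h$ we get
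\begin{equation}\label{psi}
\big(\bE_a|\psi^a(r,y)|^p\big)^{1/p}\le C\sqrt p\,K(1+Nh^{1/2})(r-a)^{1+\alpha/4}.
\end{equation}
Taking $p=2$ gives $N\le C_1K(1+Nh^{1/2})$. We choose $h=1\wedge(2C_1K)^{-2}$. Then $N\le2C_1K$ and $Nh^{1/2}\le1$.

\medskip

{\em Step 3.} Take a partition $(t_i)$ of $[0,t]$ into at most $1+T/h$ intervals of length at most $h$. Then
\[
u(t,x)=1+V^0(t,x)+\sum_i\big(G_{t-t_{i+1}}*\psi^{t_i}(t_{i+1},\cdot)\big)(x),
\]
so the first assertion follows from \eqref{psi}. For the second, apply Lemma \ref{sew} to $\xi_\theta=b'(u(\theta,w_\theta))$, with $\eta=(3+\alpha)/4>1/2$, using \eqref{cond} with $k=1$. This gives the bound when $t-r\le h$. The general case follows by subdividing $[r,t]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key-prop} under Assumption \ref{B}]
Let $u_n$ be the solution with drift $b_n=g_{1/n}*b$. Since $[b_n]_\alpha\le[b]_\alpha$, Lemma \ref{davie} applies uniformly in $n$. Together with \eqref{stab}, this gives (b). The growth $\sqrt p$ of the moments of $I_{r,t}(w)$ implies that, for every $p$,
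\begin{equation}\label{expmom}
\bE\,e^{p|I_{r,t}(w)|}\le C\quad\mbox{uniformly in $n$, $w$ and $r<t\le T$}.
\end{equation}
Now (c) follows from \eqref{FK} and Minkowski's inequality.
\end{proof}

For later use, we note that \eqref{FK}, Lemma \ref{davie} and Jensen's inequality also give, with $c>0$,
\begin{equation}\label{lowD}
\bE[D_{r,z}u_n(t,x)]\ge c\,G_{t-r}(x-z).
\end{equation}

\section{Limiting covariance}\label{sec-cov}

We begin with two consequences of Proposition \ref{key-prop}. Let $t,s\le T$, and let $W_1,W_2$ be any two copies of $W$. Minkowski's inequality, the Cauchy-Schwarz inequality, \eqref{key} and \eqref{GG} show that
\begin{equation}\label{couple}
\big\|\langle Du_n(t,x)(W_1),Du_n(s,y)(W_2)\rangle\big\|_p\le C\kappa(x-y).
\end{equation}
Next, for any Lipschitz function $\Phi$ and any $\varphi\in L^1(\bR^d)\cap L^2(\bR^d)$,
\begin{equation}\label{Lp}
\Big\|\int_{\bR^d}\varphi(y)\big(\Phi(u(t,y))-\bE\Phi(u(t,y))\big)dy\Big\|_p\le C\,{\rm Lip}(\Phi)\,\|\varphi\|_{L^2}.
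\end{equation}
Indeed, suppose that $\Phi\in C^1$ and replace $u$ by $u_n$. By \eqref{poin}, \eqref{key} and \eqref{GG}, the square of the left side is at most
\[
C\,{\rm Lip}(\Phi)^2\iint|\varphi(y)||\varphi(y')|\kappa(y-y')dydy'.
\]
We use $\kappa\in L^1$, let $n\to\infty$, and approximate $\Phi$ uniformly.

\medskip

{\bf Proof of Theorem \ref{cov-th}.(i):} Let $\rho_{t,s}(x)=\Cov(u(t,x),u(s,0))$. By \eqref{covform}, \eqref{couple} and passage to the limit, $|\rho_{t,s}|\le C\kappa$. By stationarity,
\[
\bE[F_R(t)F_R(s)]=\int_{\bR^d}\rho_{t,s}(x)\,|B_R\cap(B_R+x)|\,dx,
\]
and the result follows by dominated convergence. \qed

\medskip

{\bf Proof of Theorem \ref{cov-th}.(ii):} We may assume that $\bE\s(u(t,0))>0$, changing the signs of $\s$ and $W$ if necessary. We claim that for some $\e,c>0$, \eqref{lowD} holds for $r\in[t-\e,t)$ and all large $n$. Under Assumption \ref{B}, this is already known. Under Assumption \ref{A}, taking expectations in \eqref{rec} and using \eqref{key} gives
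\[
\bE[D_{r,z}u_{n+1}(t,x)]\ge G_{t-r}(x-z)\big(\bE\s_n(u_n(r,0))-C(t-r)\big).
\]
The claim follows, since $\bE\s_n(u_n(r,0))$ converges uniformly to the continuous function $r\mapsto\bE\s(u(r,0))$.

Let $h=1_{[t-\e,t]\times B_R}$, so that $\|h\|_{\cH}^2\le\e\gamma(\bR^d)|B_R|$. By duality,
\begin{align*}
\bE[F_R(t)W(h)]&=\lim_{n\to\infty}\int_{B_R}\bE\langle Du_n(t,x),h\rangle dx\\
&\ge c\int_0^\e\int_{B_R}\int_{B_R}(G_a*\gamma)(x-z)dxdzda.
\end{align*}
The last expression is asymptotic to $c\e\gamma(\bR^d)|B_R|$. The Cauchy-Schwarz inequality now gives $\liminf_{R\to\infty}R^{-d}\s_R^2(t)>0$. \qed

\medskip

{\bf Proof of Theorem \ref{cov-th}.(iii):} If $\s\circ m=0$ on $[0,t]$, then $u=m$ on $[0,t]$ by uniqueness. Suppose that this is not the case. Put
\[
\zeta=\frac{\s}{1+\s^2},\qquad Q=\zeta\s,\qquad J=\int_0^t\bE Q(u(s,0))ds.
\]
The function $Q$ is bounded, Lipschitz and non-negative. If $J=0$, the stochastic integral in the equation vanishes on $[0,t]$. Then $u=m$ and $\s\circ m=0$ on $[0,t]$, a contradiction. Hence $J>0$.

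Take a continuous function $\chi$ with $1_{B_R}\le\chi\le1_{B_{R+1}}$. For $\lambda>0$, let $u^\lambda$ be the solution with drift $b(u)+\lambda\chi(x)Q(u)$. By Gronwall's lemma, $u^\lambda\to u$ in $L^2(\Omega)$ as $\lambda\to0$. Set
\[
Y=\int_0^t\int_{\bR}\chi(y)\zeta\big(u(s,y)\big)W(ds,dy).
\]
Its quadratic variation $\langle Y\rangle$ is at most $t(R+1)$. By Girsanov's theorem and uniqueness in law, $u^\lambda$ has on $[0,t]$ the law of $u$ under $e^{\lambda Y-\lambda^2\langle Y\rangle/2}\,\bP$. Thus, with $\phi_\lambda=\bE[u^\lambda-u]$,
\begin{equation}\label{girs}
\bE[F_R(t)Y]=\lim_{\lambda\downarrow0}\frac1\lambda\int_{B_R}\phi_\lambda(t,x)dx.
\end{equation}

We now use the comparison theorem \cite[Corollary 2.4]{shiga94}. It states that two such equations with the same noise, diffusion coefficient and initial condition have ordered solutions, provided that their drifts are ordered, continuous, of linear growth and uniformly Lipschitz in $u$. So $u^\lambda\ge u$, and consequently $\bE[b(u^\lambda)-b(u)]\ge-\Lambda\phi_\lambda$. This means that $\phi_\lambda$ is the mild solution, with zero initial condition, of $\partial_t\phi=\frac12\Delta\phi-\Lambda\phi+S$, for a bounded source $S\ge\lambda\chi\,\bE Q(u^\lambda)$. Hence
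\[
\phi_\lambda(t,x)\ge\lambda e^{-\Lambda t}\int_0^t\int_{B_R}G_{t-s}(x-y)\,\bE Q\big(u^\lambda(s,y)\big)dyds.
\]
Inserting this in \eqref{girs} gives $\liminf_{R\to\infty}R^{-1}\bE[F_R(t)Y]\ge2e^{-\Lambda t}J$. Since $\bE[Y^2]\le t(R+1)$, we conclude that $\Sigma_{t,t}>0$. \qed

\section{Quantitative CLT}\label{sec-QCLT}

\subsection{A bound involving only first derivatives}

In this subsection, $W$ is an arbitrary isonormal process. For centered $X_1,\ldots,X_4\in\bD^{1,4}$, we write
\[
v_i=-DL^{-1}X_i\qquad\mbox{and}\qquad\Gamma_{ij}=\langle DX_i,v_j\rangle.
\]
The following identity contains the cancellation described in the introduction.

\begin{lemma}\label{swap}
With this notation,
\begin{align*}
\Cov(\Gamma_{12},\Gamma_{34})&=\Cov(X_1X_2,X_3X_4)+\bE[\Gamma_{14}\Gamma_{32}]\\
&\quad-\bE[X_2X_3\Gamma_{14}]-\bE[X_1X_3\Gamma_{24}]-\bE[X_1X_4\Gamma_{32}]\\
&\quad-\bE[X_1\,Dv_4(v_2,DX_3)]+\bE[X_1\,Dv_2(v_4,DX_3)].
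\end{align*}
\end{lemma}

\begin{proof}
Each term is a continuous four-linear form on $\bD^{1,4}$, so we may assume that the $X_i$ are polynomials. For a polynomial $Y$, we apply \eqref{dual} to $X_j$ and $X_iY$, and obtain
\begin{equation}\label{ibp}
\bE[Y\Gamma_{ij}]=\bE[X_iX_jY]-\bE[X_i\langle DY,v_j\rangle].
\end{equation}
With $(i,j)=(1,2)$ and $Y=\Gamma_{34}$, this becomes
\[
\bE[\Gamma_{12}\Gamma_{34}]=\bE[X_1X_2\Gamma_{34}]-\bE[X_1D^2X_3(v_2,v_4)]-\bE[X_1Dv_4(v_2,DX_3)].
\]
Exchanging the indices 2 and 4,
\[
\bE[\Gamma_{14}\Gamma_{32}]=\bE[X_1X_4\Gamma_{32}]-\bE[X_1D^2X_3(v_4,v_2)]-\bE[X_1Dv_2(v_4,DX_3)].
\]
We subtract the second relation from the first. The terms containing $D^2X_3$ cancel, since $D^2X_3$ is symmetric. Next, \eqref{ibp} with $(i,j)=(3,4)$ and $Y=X_1X_2$ gives
\[
\bE[X_1X_2\Gamma_{34}]=\bE[X_1X_2X_3X_4]-\bE[X_2X_3\Gamma_{14}]-\bE[X_1X_3\Gamma_{24}].
\]
It remains to subtract $\bE[\Gamma_{12}]\bE[\Gamma_{34}]=\bE[X_1X_2]\bE[X_3X_4]$.
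\end{proof}

The last two terms in Lemma \ref{swap} are controlled by the smoothing effect of the Ornstein-Uhlenbeck semigroup. Let
\[
c(s)=\frac{e^{-2s}}{\sqrt{1-e^{-2s}}},\qquad\mbox{so that}\qquad\int_0^\infty c(s)ds=1.
\]

\begin{lemma}\label{Dv}
Let $X\in\bD^{1,4}$ and $v=-DL^{-1}X$. If $h,k\in L^4(\Omega;\cH)$ are measurable with respect to $W$, then almost surely
\[
|Dv(h,k)|\le\|k\|_{\cH}\int_0^\infty c(s)\big(\bE'\langle DX(W^s),h\rangle^2\big)^{1/2}ds.
\]
\end{lemma}

\begin{proof}
Let $X$ be a polynomial. We differentiate \eqref{mehler} and integrate by parts in $W'$. For all $h,k\in\cH$, this gives
\begin{align*}
Dv(h,k)&=\int_0^\infty e^{-2s}\,\bE'[D^2X(W^s)(h,k)]ds\\
&=\int_0^\infty c(s)\,\bE'\big[\langle DX(W^s),h\rangle W'(k)\big]ds.
\end{align*}
The Cauchy-Schwarz inequality proves the bound. It holds for all $h,k$ simultaneously, and hence for $h,k$ depending on $W$. Both sides are continuous as maps from $X\in\bD^{1,4}$ to $L^{4/3}(\Omega)$, so the general case follows by density.
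\end{proof}

{\bf Proof of Theorem \ref{gen-th}:} Fix $x_1,\ldots,x_4\in E$, and write $X_i=X_{x_i}$ and $\kappa_{ij}=\kappa(x_i,x_j)$.

\medskip

{\em Step 1.} (Basic bounds) Taking $W_1=W_2$ in \eqref{hyp} gives $\|\|DX_i\|_{\cH}\|_4\le M$. Formula \eqref{mehler} expresses $v_j$ as an average of $DX_j$ over copies of $W$. So \eqref{hyp} and Minkowski's inequality give
\begin{equation}\label{basic}
\|\Gamma_{ij}\|_2\le\kappa_{ij}\qquad\mbox{and}\qquad\big\|\langle DX_i(W^s),v_j(W)\rangle\big\|_2\le\kappa_{ij}.
\end{equation}
For the second bound, \eqref{mehler} is applied with a third independent copy of $W$. By duality and density,
\[
\bE[X_i^4]=3\bE[X_i^2\Gamma_{ii}]\le3\|X_i\|_4^2M^2,
\]
and therefore $\|X_i\|_4^2\le3M^2$.

\medskip

{\em Step 2.} (Two estimates for the covariance) By \eqref{basic},
\begin{equation}\label{est1}
|\Cov(\Gamma_{12},\Gamma_{34})|\le\kappa_{12}\kappa_{34}.
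\end{equation}
For the second estimate, let $S=\kappa_{13}+\kappa_{14}+\kappa_{23}+\kappa_{24}$. We bound the terms in Lemma \ref{swap} one by one.

$\bullet$ By \eqref{covform}, the product rule, H\"older's inequality and \eqref{hyp}, we have $|\Cov(X_1X_2,X_3X_4)|\le3M^2S$.

$\bullet$ By \eqref{basic}, $|\bE[\Gamma_{14}\Gamma_{32}]|\le M^2\kappa_{14}$.

$\bullet$ The three terms on the second line are at most $3M^2\kappa_{14}$, $3M^2\kappa_{24}$ and $3M^2\kappa_{23}$ in absolute value.

$\bullet$ By Lemma \ref{Dv} and \eqref{basic},
\begin{align*}
\bE|X_1Dv_4(v_2,DX_3)|&\le\|X_1\|_4\big\|\|DX_3\|_{\cH}\big\|_4\int_0^\infty c(s)\big\|\langle DX_4(W^s),v_2(W)\rangle\big\|_2ds\\
&\le\sqrt3M^2\kappa_{24}.
\end{align*}
The last term satisfies the same bound.

Adding these contributions, and using $6+2\sqrt3<10$, we obtain
\begin{equation}\label{est2}
|\Cov(\Gamma_{12},\Gamma_{34})|\le10M^2S.
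\end{equation}

{\em Step 3.} (Integration) The geometric mean of \eqref{est1} and \eqref{est2} gives
\[
|\Cov(\Gamma_{12},\Gamma_{34})|\le\sqrt{10}\,M\sum_{i\in\{1,2\}}\sum_{j\in\{3,4\}}\sqrt{\kappa_{12}\,\kappa_{ij}\,\kappa_{34}}.
\]
In each summand, the three pairs of indices form a path through the four points. The integral of the summand with respect to $\mu^{\otimes4}$ is therefore at most $\mu(E)\Theta^3$. Put $\Gamma_F=\langle DF,-DL^{-1}F\rangle$. By bilinearity,
\[
\Var\Gamma_F=\int_{E^4}\Cov(\Gamma_{12},\Gamma_{34})\,d\mu^{\otimes4}\le4\sqrt{10}\,M\mu(E)\Theta^3,
\]
which proves \eqref{gen-var}.

Finally, let $f\in C^1(\bR)$ with $f'$ of at most linear growth. By \eqref{dual}, $\bE[Ff(F)]=\bE[f'(F)\Gamma_F]$ and $\bE[\Gamma_F]=\bE[F^2]$. Hence
\begin{equation}\label{disc}
\big|\bE[Ff(F)]-\bE[F^2]\,\bE[f'(F)]\big|\le\sqrt{13M\mu(E)\Theta^3}\;\|f'(F)\|_2.
\end{equation}
The total variation bound follows from \eqref{stein}. \qed

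\subsection{Upper bound}

Inequality \eqref{disc} contains no Malliavin derivative, so it passes from $u_n$ to $u$.

\begin{proposition}\label{disc-prop}
Suppose that Assumption \ref{A} or Assumption \ref{B} holds. Let $F=\sum_{j=1}^kc_jF_R(t_j)$, with $c_j\in\bR$ and $t_j\le T$. There is a constant $C$, independent of $R$, such that for all $f\in C^1(\bR)$ with $f'$ of at most linear growth,
\[
\big|\bE[Ff(F)]-\bE[F^2]\,\bE[f'(F)]\big|\le CR^{d/2}\|f'(F)\|_2.
\]
In particular, if $\Var F>0$, then $d_{TV}(F/\sqrt{\Var F},Z)\le CR^{d/2}/\Var F$.
\end{proposition}

\begin{proof}
We take $E=B_R$ with Lebesgue measure, and
\[
X_x=\sum_{j=1}^kc_j\big(u_n(t_j,x)-\bE u_n(t_j,x)\big).
\]
By \eqref{couple}, condition \eqref{hyp} holds with the kernel $C\kappa(x-y)$. By \eqref{kappa}, $M$ and $\Theta$ are bounded independently of $n$ and $R$. So \eqref{disc} gives the required inequality for $F^{(n)}=\int_{B_R}X_xdx$. By Proposition \ref{key-prop}.(b), $F^{(n)}\to F$ in $L^4(\Omega)$, and both sides of the inequality converge. The last statement follows from \eqref{stein}.
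\end{proof}

{\bf Proof of Theorem \ref{main-th}.(i):} We have $\s_R^2(t)=(2\pi)^{-d}\int|\widehat{1_{B_R}}|^2\,\widehat{\rho_{t,t}}\,d\xi$. Both factors in the integrand are continuous, non-negative and positive at the origin, so $\s_R(t)>0$ for every $R$. By Theorem \ref{cov-th}.(i), there is $R_0$ such that $\s_R^2(t)\ge\Sigma_{t,t}R^d/2$ for $R\ge R_0$. For these $R$ we apply Proposition \ref{disc-prop}. For $R<R_0$ we use $d_{TV}\le1$. \qed

\subsection{Lower bound}

The third moment is a familiar obstruction to faster rates in the Malliavin-Stein method; see \cite{NP09}. In our setting, a truncation argument suffices.

\medskip

{\bf Proof of Theorem \ref{low-th}.(i):} Let $R$ be large, $X=F_R(t)/\s_R(t)$ and $\mathcal Sf(x)=xf(x)-f'(x)$. By Proposition \ref{disc-prop} and \eqref{Lp},
\[
|\bE\,\mathcal Sf(X)|\le CR^{-d/2}\|f'(X)\|_2\qquad\mbox{and}\qquad\|X\|_4\le C.
\]
Let $\chi$ be smooth, supported in $[-2,2]$ and equal to 1 on $[-1,1]$. For $K\ge1$, write $x^2=f_K(x)+\tilde f_K(x)$, where $f_K(x)=x^2\chi(x/K)$. Since $\bE X=0$,
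\[
\bE[X^3]=\bE\,\mathcal Sf_K(X)+\bE\,\mathcal S\tilde f_K(X).
\]
The function $\mathcal Sf_K$ is smooth with compact support, and $\bE\,\mathcal Sf_K(Z)=0$. So the first term is at most $\|(\mathcal Sf_K)'\|_{L^1}\,d_K(X,Z)$ in absolute value. Also, $|\tilde f_K'(x)|\le C|x|1_{\{|x|\ge K\}}\le Cx^2/K$. So the second term is at most $CR^{-d/2}/K$ in absolute value, with $C$ independent of $K$. By \eqref{skew}, $|\bE[X^3]|\ge cR^{-d/2}$ for large $R$. Fixing $K\ge2C/c$ finishes the proof. \qed

\medskip

{\bf Proof of Theorem \ref{low-th}.(ii):} Let $\Lambda=\|b'\|_\infty$, $F=F_R(t)$ and $v=-DL^{-1}F$. By \eqref{FK} and \eqref{mehler}, for $r<s\le t$,
\[
D_{r,z}u(s,y)\ge e^{-\Lambda t}G_{s-r}(y-z),\qquad\min\{D_{r,z}F,\,v(r,z)\}\ge e^{-\Lambda t}\varphi_R(t-r,z).
\]
We differentiate the linear equation for $Du$ once more. Duhamel's formula gives
\[
D^2F=\int_0^t\int_{\bR}D_{s,y}F\;b''\big(u(s,y)\big)\,Du(s,y)\otimes Du(s,y)\,dyds.
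\]
Thus $D^2F$ has a non-negative kernel, and so does $Dv=\int_0^\infty e^{-2s}\bE'[D^2F(W^s)]ds$. Using \eqref{dual} twice,
\[
\bE[F^3]=2\bE[F\langle DF,v\rangle]=2\bE\big[D^2F(v,v)+Dv(DF,v)\big]\ge2\bE[D^2F(v,v)].
\]
For large $R$, we have $\varphi_R(a,y)\ge1/2$ whenever $|y|\le R/2$ and $a\le2t$. For such $y$,
\[
D_{s,y}F\ge\tfrac12e^{-\Lambda t},\qquad\langle Du(s,y),v\rangle\ge e^{-2\Lambda t}\int_0^s\varphi_R(t+s-2r,y)dr\ge\tfrac s2e^{-2\Lambda t}.
\]
It follows that
\[
\bE[F^3]\ge\frac R4e^{-5\Lambda t}\int_0^ts^2\,\bE b''\big(u(s,0)\big)ds.
\]
The integral is positive, because $b''\ge0$ and $\bE b''(u(s,0))\to b''(1)>0$ as $s\to0$. \qed

\section{Functional CLT}\label{sec-FCLT}

We now prove Theorem \ref{main-th}.(ii).

\medskip

{\bf Step 1.} (Finite-dimensional distributions) Let $F=\sum_jc_jF_R(t_j)$. By Theorem \ref{cov-th}.(i),
\[
R^{-d}\Var F\to\tau^2:=\sum_{j,k}c_jc_k\Sigma_{t_j,t_k}.
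\]
If $\tau=0$, then $R^{-d/2}F\to0$ in $L^2(\Omega)$. If $\tau>0$, then $R^{-d/2}F$ converges in law to $N(0,\tau^2)$, by Proposition \ref{disc-prop}. We conclude by the Cram\'er-Wold theorem.

\medskip

{\bf Step 2.} (Increments) We prove that for all $p\ge2$, $R>0$ and $0\le s<t\le T$,
\begin{equation}\label{incr}
\|F_R(t)-F_R(s)\|_p^2\le C(1+R^d)(t-s).
\end{equation}
Since $F_R(0)=0$, Kolmogorov's criterion then gives both the H\"older continuous modification and the tightness of $\{R^{-d/2}F_R\}_{R\ge1}$. This will complete the proof.

\medskip

$\bullet$ \underline{Assumption \ref{A}.} Let $\Delta_r=\varphi_R(t-r,\cdot)-\varphi_R(s-r,\cdot)$, where the second term is zero for $r>s$. By the stochastic Fubini theorem,
\begin{align*}
F_R(t)-F_R(s)&=\int_0^t\int_{\bR^d}\Delta_r(y)\big(b(u(r,y))-\bE b(u(r,y))\big)dydr\\
&\quad+\int_0^t\int_{\bR^d}\Delta_r(y)\s\big(u(r,y)\big)W(dr,dy).
\end{align*}
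We use \eqref{Lp} for the first term, and \eqref{BDG} and the finiteness of $\gamma$ for the second. This gives
\[
\|F_R(t)-F_R(s)\|_p^2\le C\int_0^t\|\Delta_r\|_{L^2}^2dr.
\]
By Plancherel's theorem, $\|\Delta_r\|_{L^2}^2\le|B_R|$ for all $r$, and $\|\Delta_r\|_{L^2}^2\le|B_R|(t-s)^2/(s-r)^2$ for $r<s$. So the last integral is at most $3|B_R|(t-s)$.

\medskip

$\bullet$ \underline{Assumption \ref{B}.} It suffices to prove \eqref{incr} for the spatial average $F_R^{(n)}$ of $u_n$, uniformly in $n$. By \eqref{FK},
\[
D_{r,z}F_R^{(n)}(t)={\bf E}_{r,z}\big[1_{B_R}(w_t)e^{I_{r,t}(w)}\big].
\]
Let $r<s$. Lemma \ref{davie}, \eqref{expmom} and H\"older's inequality give $\|e^{I_{r,t}(w)}-e^{I_{r,s}(w)}\|_p\le C(t-s)^{1/2}$. Therefore
\[
\big\|D_{r,z}\big(F_R^{(n)}(t)-F_R^{(n)}(s)\big)\big\|_p\le C(t-s)^{1/2}\varphi_R(s-r,z)+C\pi(r,z),
\]
where $\pi(r,z)={\bf E}_{r,z}|1_{B_R}(w_t)-1_{B_R}(w_s)|$. The two indicators differ only if $w_s$ lies within distance $|w_t-w_s|$ of $\{-R,R\}$. By independence of the increments of $w$,
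\[
\pi(r,z)\le C\Big(\frac{t-s}{s-r}\Big)^{1/2}\qquad\mbox{and}\qquad\int_{\bR}\pi(r,z)dz\le C(t-s)^{1/2}.
\]
Hence $\int_0^s\int_{\bR}\pi^2(r,z)dzdr\le C(t-s)$. For $s<r<t$, the $L^p(\Omega)$-norm of the derivative is at most $C\varphi_R(t-r,z)$, by \eqref{key}. Since $\|\varphi_R(a,\cdot)\|_{L^2}^2\le2R$, relation \eqref{incr} follows from \eqref{poin} and Minkowski's inequality. \qed

\appendix

\section{An auxiliary result}

The following lemma was used in the proof of Lemma \ref{davie}. It is an elementary case of the dyadic martingale argument behind L\^e's stochastic sewing lemma \cite{le20}. We include the proof because the growth in $p$ matters. As before, $\bE_s=\bE[\,\cdot\,|\cF_s]$.

\begin{lemma}\label{sew}
Let $\eta\in(1/2,1]$. Let $(\xi_\theta)_{\theta\in[a,r]}$ be a bounded progressively measurable process such that
\[
|\bE_s\xi_\theta|\le K(\theta-s)^{\eta-1}\quad\mbox{a.s., for all }a\le s<\theta\le r.
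\]
There is a constant $C$, depending only on $\eta$, such that for all $p\ge2$,
\[
\Big(\bE_a\Big|\int_a^r\xi_\theta d\theta\Big|^p\Big)^{1/p}\le C\sqrt p\,K(r-a)^\eta\quad\mbox{a.s.}
\]
\end{lemma}

\begin{proof}
Let $A_{s,s'}=\bE_s\int_s^{s'}\xi_\theta d\theta$, so that $|A_{s,s'}|\le2K(s'-s)^\eta$. Let $(t_i)$ be the partition of $[a,r]$ into $2^n$ intervals of length $\ell_n=2^{-n}(r-a)$, and put $S_n=\sum_iA_{t_i,t_{i+1}}$. The difference $\int_a^r\xi_\theta d\theta-S_n$ is a sum of $2^n$ martingale differences, each bounded by $2\|\xi\|_\infty\ell_n$. It therefore tends to 0 in $L^2(\Omega)$.

If $m_i$ is the midpoint of $[t_i,t_{i+1}]$, then
\[
S_{n+1}-S_n=\sum_i\big(A_{m_i,t_{i+1}}-\bE_{t_i}A_{m_i,t_{i+1}}\big).
\]
This is a sum of $2^n$ martingale differences, each bounded by $4K\ell_n^\eta$. The Azuma-Hoeffding inequality, applied conditionally on $\cF_a$, gives
\[
\big(\bE_a|S_{n+1}-S_n|^p\big)^{1/p}\le C\sqrt p\,K\,2^{n(1/2-\eta)}(r-a)^\eta.
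\]
These bounds are summable because $\eta>1/2$, and $|S_0|\le2K(r-a)^\eta$. The conditional Fatou lemma concludes the proof.
\end{proof}

\end{document}
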